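\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\Loss}{\mathrm{Loss}}

\title{Optimal Metric Distortion Needs Almost the Whole Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric voting, voters rank $n$ candidates by distance in an unknown metric space, and a rule tries to elect a candidate of small total distance. From complete rankings, deterministic rules achieve distortion $3$ and randomized rules achieve distortion below $2.13$. A complete ranking takes about $n\log n$ bits, whereas Random Dictatorship achieves distortion $3$ from $\log n$ bits. We show that long ballots are unavoidable in one-round voting, however the ballot is designed.

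Our main result determines the tradeoff for randomized rules. For $n\le b\le n\log n$, the best distortion achievable with any $b$-bit encoding of rankings is
\[
3-\Theta\Big(\frac{b}{n\log n}\Big).
\]
Thus, improving on Random Dictatorship by any constant takes $\Theta(n\log n)$ bits per voter. This remains true if every voter has her own encoding. The upper bound comes from a new rule with distortion $3-\Omega(k/n)$ on top-$k$ ballots.

Near the optimal distortion, almost no compression is possible. Deterministic distortion below $1+2\sqrt2\approx3.83$, and randomized distortion below $7/3$, both require $\log n!-O(n)$ bits per voter. In contrast, $O(n\log(1/\epsilon))$ bits suffice for deterministic distortion $2+\sqrt5+\epsilon$, where $2+\sqrt5\approx4.24$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A group of voters must choose one of $n$ candidates. In the metric model of Anshelevich et al.~\cite{ABEPS}, voters and candidates are points of a metric space, and the cost of a candidate is its average distance from the voters. The voting rule does not see distances. It only receives information about how each voter ranks the candidates. Its \emph{distortion} is the worst-case ratio between the expected cost of the winner and the cost of the best candidate.

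With complete rankings, this model is now well understood. The optimal deterministic distortion is $3$ \cite{GHS,KK}. For randomized rules, the benchmark was long set by Random Dictatorship, which elects the favorite of a random voter and has distortion $3$ \cite{AP,FFG}. Charikar et al.~\cite{CRWW} broke this barrier, and the randomized optimum is now known to lie between $2.1126$ \cite{CR} and $2.1248$ \cite{Cai}.

Kempe \cite{Kempe} asked how distortion trades off against communication and randomness. In his model, each voter sends one $b$-bit message, which can be an arbitrary function of her ranking. He proved that deterministic rules have distortion $\Omega(n/b)$. This bound gives no information when $b$ is much larger than $n$, and it does not apply to randomized rules. Yet a ranking has $\log n!\approx n\log n$ bits, and $O(n)$ bits can already say a great deal. For example, they can give the position of \emph{every} candidate to within one percent.

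It is therefore natural to hope that a well-designed short ballot could retain the guarantees known for complete rankings, or at least do better than a random dictator. We show that it cannot.

\subsection{Our Models and Results}

We work in the one-round model of \cite{Kempe}. A randomized rule maps the messages to a lottery over candidates. Logarithms are base $2$. Our main theorem says that the best possible improvement over distortion $3$ is proportional to the fraction of a ranking's bits that the ballot can hold.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, let $n\le b\le n\log n$, and put $\beta=b/(n\log n)$. The optimal distortion of randomized rules with $b$-bit ballots lies between $3-648\beta$ and $3-\beta/1608$.
\end{theorem}

In particular, all ballot lengths from $\log n$ up to $o(n\log n)$ have the same optimal distortion $3-o(1)$. We have not optimized the constants. The lower bound is proved in Section~\ref{sec:general}. The upper bound, proved in Section~\ref{sec:upper}, uses ordinary truncated ballots.

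\begin{theorem}\label{thm:topk}
For all $1\le k\le n$, there is a randomized rule that receives only each voter's top $k$ candidates, in order, and has distortion at most $3-\frac{k}{804n}$.
\end{theorem}

Up to the constant, this matches the lower bound $3-2/\lfloor n/k\rfloor$ of Gross, Anshelevich and Xia \cite{GAX} for $k<n/2$.

Close to the optimal distortion, we determine the required ballot length including its leading constant.

\begin{theorem}\label{thm:incompressible}
Let $r\ge2$ be an integer, and let $b\le\log n!-n\log r$. With $b$-bit ballots, every deterministic rule has distortion at least $1+2\sqrt2\,(1-\frac1r)$, and every randomized rule has distortion at least $\frac73-\frac{4}{3r}$.
\end{theorem}

Taking $r=4$, a ballot that saves two bits per candidate already rules out the deterministic optimum of $3$. Taking $r=7$, saving three bits per candidate rules out the randomized optimum. This is the easiest of our lower bounds, so we prove it first, in Section~\ref{sec:simple}.

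Kempe asked whether a constant number of bits per candidate can give constant deterministic distortion. In Section~\ref{sec:deterministic}, we show that such ballots come close to the barrier of Theorem~\ref{thm:incompressible}.

\begin{theorem}\label{thm:linear}
For $0<\epsilon\le1/10$, there is a deterministic rule with distortion at most $2+\sqrt5+7\epsilon$ whose ballots have at most $n\log(4e/\epsilon)$ bits.
\end{theorem}

Hence, as $b$ grows from $\omega(n)$ all the way to $\log n!-\omega(n)$, the optimal deterministic distortion stays between $3.82$ and $4.24$. The following table collects the consequences for a fixed target distortion $\rho$.

\begin{center}
\begin{tabular}{llll}
\hline
Rule & Target & Bits per voter & Reference\\
\hline
randomized & $\rho\ge3$ & at most $\log n$ & \cite{AP,FFG}\\
randomized & $7/3\le\rho<3$ & $\Theta(n\log n)$ & Theorem~\ref{thm:main}\\
randomized & $2.1248\le\rho<7/3$ & $\log n!-O(n)$ & Theorem~\ref{thm:incompressible}\\
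deterministic & $\rho>2+\sqrt5$ & $\Theta(n)$ & Theorem~\ref{thm:linear}, \cite{Kempe}\\
deterministic & $3\le\rho<1+2\sqrt2$ & $\log n!-O(n)$ & Theorem~\ref{thm:incompressible}\\
\hline
\end{tabular}
\end{center}

Kempe also left open what happens when different voters may use different encodings. Neither the threshold for beating $3$ nor the threshold for constant deterministic distortion changes.

\begin{theorem}\label{thm:specific}
Suppose that each of $N$ voters has her own $b$-bit encoding.
\begin{enumerate}
\item[(a)] For $n,b,\beta$ as in Theorem~\ref{thm:main}, every randomized rule has distortion at least $3-76\sqrt\beta-2/N$.
\item[(b)] If $n\ge2$, $b\ge1$ and $N>3n\ln n$, every deterministic rule has distortion at least $\frac{n-1}{b}-1$.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

The closest work is \cite{Kempe}. Besides the $\Omega(n/b)$ bound, it shows that the optimal deterministic distortion of top-$k$ ballots is $\Theta(n/k)$, and it gives a randomized top-$1$ rule with the optimal distortion $3-2/n$. Our proof of Theorem~\ref{thm:specific}(b) is an averaged version of its argument of discarding candidates one at a time. We know of no earlier lower bound on the length of arbitrary ballots in metric voting that is superlinear in $n$.

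Anagnostides, Fotakis and Patsilinakos \cite{AFP} improved the deterministic top-$k$ upper bound to $6n/k+1$. Sun and Zhu \cite{SZ} solved the deterministic case $k=2$ exactly; the constant $1+2\sqrt2$ also occurs there, for four candidates. The randomized top-$k$ lower bound of \cite{GAX} rests on a good candidate that the ballots do not reveal. We use instances of this kind in Section~\ref{sec:general}. The new step is to find them inside an arbitrary encoding.

For complete rankings, the bound $2.753$ of \cite{CRWW} was improved in a rapid sequence of papers, including \cite{Frank,Shah,Cai}. We use the biased metrics of Charikar and Ramakrishnan \cite{CR} and the integration over level sets from \cite{CRWW}. Our top-$k$ rule adapts stable lotteries \cite{CJMW,CRTW} to truncated ballots. It builds on their stationarity property, which is central to the analysis of Cai et al.~\cite{Cai}.

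Frank and Peters \cite{FP} obtain distortion $2+\sqrt5$ from a two-round approval protocol, and extend their analysis to Bucklin-type rules that know exact ranks. The rule of Theorem~\ref{thm:linear} is a version of such a rule for rounded ranks, with their threshold.

Other models of elicitation can be more powerful than fixed ballots. With many rounds, Plurality Veto achieves distortion $3$ from $O(\log n)$ bits per voter \cite{KK}, and Chen, Cheng and Wang \cite{CCW} study how to reduce the number of rounds. Aggregate preferences over triples suffice to beat $3$ \cite{CRTW,Cai}, and in a large electorate they can be estimated by asking \emph{random} questions. Our $\Omega(n\log n)$ bounds do not cover interaction or random questions. Proposition~\ref{prop:interactive} gives a weaker bound that does. Communication tradeoffs for non-metric utilities were studied by Mandal et al.~\cite{MPSW}.

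\section{Preliminaries}\label{sec:prelim}

\subsection{Voters, Candidates, and Ballots}

Let $X$ be the set of $n$ candidates and $V$ a finite set of voters. A \emph{ranking} is an ordering $\pi=(\pi(1),\dots,\pi(n))$ of $X$, best first. A \emph{profile} assigns a ranking to each voter. We write $x\succeq_v y$ if $x=y$ or $v$ ranks $x$ above $y$. The average over voters is denoted by $\E_v$. A \emph{lottery} is a probability distribution on $X$.

A \emph{$b$-bit encoding} is a partition of all rankings into at most $2^b$ classes $\Pi_\mu$, where $b$ need not be an integer. A voter sends the name $\mu$ of the class that contains her ranking. A \emph{rule} maps the tuple of messages to a lottery. It is \emph{deterministic} if this lottery is always a point mass. Unless stated otherwise, all voters use the same encoding, and the rule must handle any number of voters.

\subsection{Metric Space and Distortion}

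Distances $d(v,x)\ge0$ must satisfy
\[
d(v,x)\le d(v,y)+d(v',y)+d(v',x)
\]
for all voters $v,v'$ and candidates $x,y$. Equivalently, they extend to a pseudo-metric on $V\cup X$, which we also call $d$. The condition holds automatically if all distances are in $\{1,3\}$. The metric is \emph{consistent} with a profile if $x\succeq_v y$ implies $d(v,x)\le d(v,y)$.

The cost of $x$ is $C(x)=\E_v[d(v,x)]$. A lottery $P$ has distortion at most $\rho$ on a profile if $\sum_xP(x)C(x)\le\rho\min_xC(x)$ for every consistent metric. The distortion of a rule is the supremum, over profiles, of the distortion of its output.

Call $h:X\to\mathbb{R}_{\ge0}$ a \emph{height function} if its minimum is $0$. Given a profile, define
\[
s_v(x)=\min_{y:\,x\succeq_vy}h(y),\qquad
\Delta_v=\max_{x\succeq_vy}\big(h(x)-h(y)\big),\qquad
\Loss(P)=\E_v\Big[\sum_xP(x)s_v(x)\Big].
\]
Note that $h(x)-s_v(x)\le\Delta_v$ for every $x$. We include the short proof of the following known characterization.

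\begin{lemma}[\cite{CR,CRWW}]\label{lem:heights}
Let $\lambda\ge0$. A lottery $P$ has distortion at most $1+2\lambda$ on a profile if and only if $\Loss(P)\le\lambda\,\E_v[\Delta_v]$ for every height function.
\end{lemma}

\begin{proof}
Given $h$, put $d(v,x)=\Delta_v/2+s_v(x)$. This is consistent with the profile, and
\[
d(v,y)+d(v',y)+d(v',x)\ge\Delta_v/2+\Delta_{v'}+s_{v'}(x)\ge\Delta_v/2+h(x)\ge d(v,x).
\]
A candidate of height $0$ is optimal and has cost $\E_v[\Delta_v]/2$. The cost of $P$ exceeds this by $\Loss(P)$. So the condition is necessary.

Conversely, let $d$ be consistent, let $o$ be optimal, and put $h(x)=d(o,x)$. If $x\succeq_vy$, then $d(v,x)\le d(v,y)\le d(v,o)+h(y)$, and hence $h(x)\le2d(v,o)+h(y)$. Thus $d(v,x)\le d(v,o)+s_v(x)$ and $\Delta_v\le2d(v,o)$. The cost of $P$ is therefore at most $C(o)+\Loss(P)\le(1+2\lambda)C(o)$.
\end{proof}

\section{A Lower Bound for Nearly Complete Ballots}\label{sec:simple}

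An encoding that saves $n\log r$ bits must somewhere leave an $r$-way choice open. A single such ambiguity is enough to prove Theorem~\ref{thm:incompressible}.

\begin{proof}[Proof of Theorem~\ref{thm:incompressible}]
Some class $\Pi_\mu$ has at least $r^n$ rankings. Their prefixes form a tree of depth $n$ with more than $(r-1)^n$ leaves, so some node has at least $r$ children. The same is true of the tree of suffixes.

\medskip\noindent\emph{Randomized rules.}
From the prefix tree, we obtain a sequence $J$, possibly empty, and a set $K$ of $r$ other candidates. For each $o\in K$, some ranking $\pi_o\in\Pi_\mu$ begins with $J$ followed by $o$.

Take three voters. The first sends $\mu$. The other two rank $K$ at the top, in opposite orders. Choose $o\in K$ that the rule elects with probability at most $1/r$, and let the first voter's ranking be $\pi_o$. Put each voter at distance $1$ from $o$ and from everything she ranks above $o$, and at distance $3$ from the rest.

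Then $C(o)=1$. A candidate outside $K$ is below $o$ for the second and third voters. A candidate in $K\setminus\{o\}$ is below $o$ for the first voter and for one of the other two. Every candidate other than $o$ thus has cost at least $7/3$, and the expected cost is at least $\frac73-\frac4{3r}$.

\medskip\noindent\emph{Deterministic rules.}
From the suffix tree, we obtain a sequence $Z$, possibly empty, and a set $K$ of $r$ other candidates. For each $w\in K$, some ranking in $\Pi_\mu$ ends with $w$ followed by $Z$. Let $J$ be the remaining candidates, and fix a cyclic order on $K$.

Let $\alpha\in(0,1)$ be rational. An $\alpha$ fraction of the voters are \emph{cyclic}: they rank $K$ first, then $J$, then $Z$, and they use the $r$ rotations of the cyclic order equally often. The other voters are \emph{ambiguous}: they send $\mu$, and have rankings that end with $Z$. Let $w$ be the winner. We apply Lemma~\ref{lem:heights} in three cases.
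\begin{enumerate}
\item If $w\in Z$, let $h$ be $1$ on $Z$ and $0$ elsewhere. All voters have $\Delta_v=0$ and $s_v(w)=1$, so the distortion is unbounded.
\item If $w\in J$, let $h$ be $0$ on $K$ and $1$ elsewhere. Cyclic voters have $\Delta_v=0$ and $s_v(w)=1$. Ambiguous voters have $\Delta_v\le1$.
\item If $w\in K$, give the ambiguous voters a ranking in $\Pi_\mu$ that ends with $w,Z$. Let $o$ be the cyclic predecessor of $w$. Let $h$ be $0$ on $o$, $2$ on $w$ and $Z$, and $1$ elsewhere. Ambiguous voters have $s_v(w)=2$ and $\Delta_v\le1$. Cyclic voters who rank $o$ above $w$ have $s_v(w)\ge1$ and $\Delta_v\le1$. The remaining $\alpha/r$ fraction of the voters have $\Delta_v\le2$.
\end{enumerate}
The distortion is therefore at least
\[
1+2\min\Big\{\frac{\alpha}{1-\alpha},\ \frac{2-\alpha-\alpha/r}{1+\alpha/r}\Big\}.
\]
Let $\alpha\to2-\sqrt2$. In the limit, the first term is $\sqrt2$, and the second is at least $\sqrt2-(1+\sqrt2)\alpha/r=\sqrt2\,(1-1/r)$.
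\end{proof}

\section{The General Lower Bound}\label{sec:general}

To force randomized distortion close to $3$, one ambiguous message is not enough. We want many messages that are ambiguous about the \emph{same} set $K$, so that any $o\in K$ could be everyone's favorite in $K$. In addition, different voters must rank disjoint sets of candidates above $o$. Otherwise, the rule could elect a candidate that many of these sets share.

We first show that under any short encoding, most candidates in a random ranking could have appeared much earlier, directly after a true prefix of that ranking. We then plant a common block of candidates behind disjoint random prefixes.

In Sections~\ref{sec:mobile} and~\ref{sec:planting}, $n$ is sufficiently large, $n\le b\le n\log n$, $\beta=b/(n\log n)$, and $W=\lceil\sqrt n\rceil$.

\subsection{Most Candidates Could Have Come Earlier}\label{sec:mobile}

For a message $\mu$ and any ranking $\pi$, let $S_i(\mu,\pi)$ be the set of candidates $x$ such that some ranking in $\Pi_\mu$ begins with $\pi(1),\dots,\pi(i-1),x$. This set depends on $\pi$ only through its first $i-1$ entries. If $\pi\in\Pi_\mu$, it contains $\pi(i)$.

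\begin{definition}
Let $\pi\in\Pi_\mu$. The candidate $\pi(j)$ is \emph{mobile} in $\pi$ if $\pi(j)\in S_i(\mu,\pi)$ for some $i\le j-W$. Otherwise, it is \emph{pinned}.
\end{definition}

The next lemma says that pinning a candidate costs $\Omega(\log n)$ bits, about as much as naming it.

\begin{lemma}\label{lem:pinned}
Fix a $b$-bit encoding. In a uniformly random ranking, the expected number of pinned candidates in positions $j\le n/2$ is at most $9\beta n$.
\end{lemma}

\begin{proof}
For any $\mu$ and $\pi$, and $j\le n/2$, put
\[
F_j(\mu,\pi)=S_j(\mu,\pi)\setminus\bigcup_{i\le j-W}S_i(\mu,\pi).
\]
If $f$ is the first index with $x\in S_f$, then $x\in F_j$ implies $f\le j<f+W$. So each candidate lies in at most $W$ of the sets $F_j$. Write down $F_1,F_2,\dots$ one after another, each in a fixed order. The resulting list has length at most $nW$.

Let $a=\lceil8b/\log n\rceil$. A \emph{description} is a pair $(\mu,Z)$, where $\mu$ is a message and $Z\subseteq\{1,\dots,nW\}$ has size $a$. Say that $\pi$ \emph{fits} $(\mu,Z)$ if the indices in $Z$ point into $a$ different segments $F_j(\mu,\pi)$ of the list, and the entry selected in each such segment is $\pi(j)$.

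If $\pi\in\Pi_\mu$ and $\pi(j)$ is pinned, then $\pi(j)\in F_j(\mu,\pi)$. Hence, a ranking with at least $a$ pinned candidates in its first half fits some description.

Now fix a description, and reveal a uniformly random $\pi$ one position at a time. Before $\pi(j)$ is revealed, the segments $F_1,\dots,F_j$ are determined. If $Z$ selects exactly one entry of $F_j$, regard that entry as a prediction of $\pi(j)$. Given the past, a prediction is correct with probability at most $1/(n-j+1)\le2/n$. For $\pi$ to fit, $a$ predictions must be made, and all must be correct. This has probability at most $(2/n)^a$.

By the union bound, the probability of at least $a$ pinned candidates is at most
\[
2^b\binom{nW}{a}\Big(\frac2n\Big)^a\le2^b\Big(\frac{2eW}{a}\Big)^a\le2^b\,n^{-a/4}\le2^{-b}.
\]
The middle inequality holds for large $n$ because $a\ge8n/\log n$. The expectation is thus at most $a-1+n2^{-b}\le9b/\log n=9\beta n$.
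\end{proof}

\subsection{Planting a Common Block}\label{sec:planting}

The following lemma turns mobile candidates into distortion. It allows each voter her own encoding.

\begin{lemma}\label{lem:hidden}
Suppose that the ranking of each voter $v$ begins with a sequence $J_v$, followed by a common block $Y$ of $W$ candidates. Let $K\subseteq Y$ be nonempty. Assume that each candidate lies in $J_v$ for at most a $\theta$ fraction of the voters, and that $o$ is pinned for $v$ in at most a $\xi$ fraction of the pairs $(v,o)\in V\times K$. Then every rule has distortion at least $3-2(\theta+\xi+1/|K|)$.
\end{lemma}

\begin{proof}
Let $P$ be the output on this profile. For each $o\in K$, we construct a profile with the same messages and a consistent metric.

If $o$ is pinned for $v$, keep her ranking, and put her at distance $1$ from all candidates. Otherwise, $o$ is mobile, and its position is at most $|J_v|+W$. So some ranking with the same message begins with a prefix of $J_v$, followed directly by $o$. Give $v$ this ranking. Put her at distance $1$ from this prefix and from $o$, and at distance $3$ from all other candidates.

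Let $C_o$ be the cost in this metric, and let $\xi_o$ be the fraction of voters for whom $o$ is pinned. Then $C_o(o)=1$, and for every $x$,
\[
C_o(x)\ge3-2\big(\theta+\xi_o+\ind{x=o}\big).
\]
The rule outputs $P$ on all of these profiles. Averaging over $x\sim P$ and a uniformly random $o\in K$ proves the claim.
\end{proof}

Let $g$ be an integer with $2\le g\le n/W$, and let $L=\lfloor n/(gW)\rfloor$. Then $n/(2g)\le LW\le n/2$. We draw $g$ rankings as follows.
\begin{enumerate}
\item Choose $t$ uniformly from $\{0,W,\dots,(L-1)W\}$.
\item Choose uniformly random disjoint sequences $J_1,\dots,J_g$ of $t$ candidates each and $Y$ of $W$ candidates. This is possible because $gt+W\le n$.
\item Let $\pi_i$ consist of $J_i$, then $Y$, then the other candidates in uniformly random order.
\end{enumerate}
Conditional on $t$, each $\pi_i$ is a uniformly random ranking. So $\pi_i$ is independent of $t$, and $Y$ is a uniformly random one of its first $L$ blocks of length $W$. By Lemma~\ref{lem:pinned}, for every $i$ and every $b$-bit encoding,
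\begin{equation}\label{eq:block}
\E[\text{fraction of $Y$ that is pinned in $\pi_i$}]\le\frac{9\beta n}{LW}\le18\beta g.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
The bound is trivial for $\beta>1/144$. Otherwise, let $g=\lfloor1/(72\beta)\rfloor$. Then $g\ge2$ and $1/(108\beta)\le g\le(\log n)/72$.

By \eqref{eq:block}, there is an outcome in which $o$ is pinned in $\pi_i$ for at most a quarter of the pairs $(i,o)$ with $o\in Y$. For $o\in Y$, let $G(o)$ be the set of indices $i$ such that $o$ is mobile in $\pi_i$. At least half of the candidates in $Y$ have $|G(o)|\ge g/2$.

There are only $2^g\le n^{1/72}$ possible sets $G(o)$. So there are a set $G$ with $|G|\ge g/2$ and a set $K\subseteq Y$ with $|K|\ge W/2^{g+1}\ge g$ such that $G(o)=G$ for all $o\in K$. Take one voter with ranking $\pi_i$ for each $i\in G$. Lemma~\ref{lem:hidden} applies with $\theta=2/g$ and $\xi=0$. The distortion is at least $3-6/g\ge3-648\beta$.
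\end{proof}

\subsection{Beyond a Common Encoding}

\begin{proof}[Proof of Theorem~\ref{thm:specific}]
(a) Let $g=\max\{2,\lceil\beta^{-1/2}\rceil\}\le2\beta^{-1/2}$. Split the voters into $g$ groups of size at most $\lceil N/g\rceil$, and give group $i$ the ranking $\pi_i$ drawn above. Inequality \eqref{eq:block} holds for each voter's encoding. So in some outcome, Lemma~\ref{lem:hidden} applies with $K=Y$, $\xi=36\sqrt\beta$ and $\theta=\sqrt\beta+1/N$. Since $1/W\le\sqrt\beta$, the claim follows.

(b) Put $\theta=b/(n-1)$; we may assume that $\theta<1/2$. For a sequence $Z$, let $m_v(Z)\ge1$ be the number of messages that $v$ sends on rankings ending with $Z$. Let $\Phi(Z)=\E_v[\ln m_v(Z)]\in[0,b]$. Start with the empty sequence, and $n-1$ times prepend the candidate that decreases $\Phi$ the most. Some step decreases $\Phi$ by at most $\theta$. Let $Z$ be the sequence before that step. At least two candidates are outside $Z$, and every such candidate $x$ satisfies
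\[
\E_v\Big[1-\frac{m_v(xZ)}{m_v(Z)}\Big]\le\Phi(Z)-\Phi(xZ)\le\theta.
\]
Let each voter independently pick one of her $m_v(Z)$ messages uniformly at random. Say that she \emph{protects} $x$ if no ranking with this message ends with $xZ$. By the Chernoff bound, more than $2\theta N$ voters protect a given $x\notin Z$ with probability at most $e^{-\theta N/3}<1/n$. Fix messages for which this happens for no $x\notin Z$, and let $w$ be the winner.

Give all voters rankings that have these messages and end with $Z$. If $w\in Z$, the distortion is unbounded, as in Section~\ref{sec:simple}. Otherwise, choose rankings that end with $wZ$ for all voters who do not protect $w$. Let $h$ be $1$ on $w$ and $Z$, and $0$ elsewhere. Then $\Loss(w)\ge1-2\theta$ and $\E_v[\Delta_v]\le2\theta$. By Lemma~\ref{lem:heights}, the distortion is at least $1/\theta-1$.
\end{proof}

For arbitrary protocols, a direct reduction gives a linear bound. In the $g$-player disjointness problem, the players hold subsets of an $n$-element set. The subsets are promised either to be pairwise disjoint, or to have one common element and be otherwise pairwise disjoint. Distinguishing these cases with small constant error takes $\Omega(n/g)$ bits in the randomized blackboard model \cite{Gronemeier,Jayram}.

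\begin{proposition}\label{prop:interactive}
Fix $0<\epsilon\le1$. Any protocol with distortion at most $3-\epsilon$ for $g=\lceil4/\epsilon\rceil$ voters communicates $\Omega_\epsilon(n)$ bits in total in the worst case. This holds even if it is interactive and randomized, and voters know their distances.
\end{proposition}

\begin{proof}
Each player acts as a voter at distance $1$ from her subset and $3$ from all other candidates. If there is a common element, it has cost $1$, and every other candidate has cost at least $3-2/g\ge3-\epsilon/2$. The protocol must then elect the common element with probability at least $\epsilon/4$. With $O(g+\log n)$ more bits, the players can check whether the winner is in all subsets. Repeating this $O(1/\epsilon)$ times solves disjointness.
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}

We now prove Theorem~\ref{thm:topk}. Let $T_v$ be the set of voter $v$'s top $k$ candidates, whose order is known to the rule. Put
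\[
r=\lceil400n/k\rceil\ge400,\qquad\kappa=\frac1{r+1}\ge\frac{k}{402n}.
\]
Given a lottery $P$, define a random \emph{nomination} for voter $v$ as follows. Draw $r$ candidates independently from $P$. If any of them is in $T_v$, nominate the one she ranks highest. Otherwise, \emph{fall back} to a uniformly random member of $T_v$. Let $q_v$ be the distribution of the nomination, and let
\[
\omega_v=(1-P(T_v))^r,\qquad
\nu(x)=\frac1k\,\E_v\big[\omega_v\ind{x\in T_v}\big],\qquad
\delta=\nu(X)=\E_v[\omega_v].
\]
So $\omega_v$ is the probability of a fallback, and $\nu$ is the part of $\E_v[q_v]$ due to fallbacks.

The rule finds a lottery $P$ that reproduces itself under nominations. It then removes a small share of the fallback mass and outputs
\[
Q=\frac{P-\kappa\nu}{1-\kappa\delta}.
\]

To specify $P$, we need some notation. For a nonempty set $I\subseteq X$, split $X\setminus I$ into the set $B_v(I)$ of candidates that $v$ ranks below all of $I$, and the set $A_v(I)$ of those she ranks above some member of $I$. Define
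\[
\sigma(I)=1-P(I),\qquad H(I)=\E_v\big[P(B_v(I))^r\,\ind{I\subseteq T_v}\big].
\]
We omit the argument $I$ when it is fixed.

\begin{lemma}\label{lem:fixed}
There is a lottery $P$, depending only on the top-$k$ ballots, such that
\begin{enumerate}
\item[(a)] $P=\E_v[q_v]$, and in particular $P\ge\nu$;
\item[(b)] $H\cdot(1+\sigma+\dots+\sigma^{r-1})\le\sigma^r$ for every nonempty $I$;
\item[(c)] $\delta\le1/32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the uniform lottery. For $0<\eta<1$, the map $P\mapsto(1-\eta)\E_v[q_v]+\eta U$ is continuous and determined by the ballots. By Brouwer's theorem, it has a fixed point $P_\eta$. Let $P$ be a limit point of the $P_\eta$ as $\eta\to0$. Continuity gives (a).

For (b), first evaluate all quantities at $P_\eta$. Write $p=P_\eta(I)=1-\sigma>0$ and $y_v=P_\eta(B_v)\le\sigma$. Suppose that $I\subseteq T_v$. If all draws are in $I\cup B_v$ and at least one is in $I$, then the nomination is in $I$. Hence
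\[
p\ge(1-\eta)\,\E_v\big[\big((y_v+p)^r-y_v^r\big)\ind{I\subseteq T_v}\big].
\]
Since $y_v\le\sigma$, we have $\sigma(y_v+p)\ge y_v$. Multiplying by $\sigma^r$ therefore gives $\sigma^rp\ge(1-\eta)(1-\sigma^r)H$. Divide by $p=1-\sigma$ and pass to the limit.

For (c), use $y(1-y)^r\le1/(er)$ on $[0,1]$, then $P\ge\nu$, and then Cauchy--Schwarz:
\[
\frac1{er}\ge\E_v[\omega_vP(T_v)]=k\sum_xP(x)\nu(x)\ge k\sum_x\nu(x)^2\ge\frac{k\delta^2}{n}.
\]
Thus $\delta^2\le1/(400e)<1/32^2$.
\end{proof}

By (a), $Q$ is a lottery. The main step compares $Q$ with the nominations, one set $I$ at a time.

\begin{lemma}\label{lem:level}
For every nonempty $I\subseteq X$,
\[
\E_v[Q(B_v)]\le(1-\kappa/4)\,\E_v[q_v(A_v)].
\]
\end{lemma}

\begin{proof}
Write $R=\E_v[q_v(A_v)]$ and $P'=P-\kappa\nu$. Since $(1-\kappa/4)(1-\kappa\delta)\ge1-0.3\kappa$, it suffices to prove
\begin{equation}\label{eq:goal}
\E_v[P'(B_v)]\le(1-0.3\kappa)R.
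\end{equation}
This is trivial if $\sigma=0$, so assume that $\sigma>0$.

If $I\not\subseteq T_v$, then $B_v\cap T_v=\emptyset$, and so $q_v(B_v)=0$. If $I\subseteq T_v$, then every candidate outside $B_v$ is in $T_v$ and is ranked above all of $B_v$. In that case, the nomination can be in $B_v$ only if all $r$ draws are. Hence $\E_v[q_v(B_v)]\le H$. By parts (a) and (b) of Lemma~\ref{lem:fixed},
\begin{equation}\label{eq:RH}
R\ge\sigma-H,\qquad H\le\frac{\sigma}{\sum_{i=0}^{r-1}\sigma^{-i}}.
\end{equation}
We distinguish two cases.

\begin{enumerate}
\item Suppose that $\sigma>1-1/r$. By \eqref{eq:RH}, $H\le1/r$ and $R\ge1-2/r$. Voters with $I\not\subseteq T_v$ have $P(B_v)^r\le\omega_v$. Therefore
\[
\E_v[P(B_v)^r]\le H+\delta\le\tfrac1{400}+\tfrac1{32}<e^{-3}.
\]
By Jensen's inequality,
\[
\E_v[P'(B_v)]\le\E_v[P(B_v)]\le e^{-3/r}\le1-2.3/r\le(1-0.3\kappa)(1-2/r).
\]
This implies \eqref{eq:goal}.

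\item Suppose that $\sigma\le1-1/r$. Then $\sigma^{-i}\ge1+i/r$, so \eqref{eq:RH} gives $H\le2\sigma/(3r-1)$ and
\[
\sigma\le\Big(1+\frac{2}{3(r-1)}\Big)R\le(1+0.7\kappa)R.
\]
A nomination in $A_v$ is either one of the $r$ draws or a fallback outside $I$. Hence
\[
R\le r\,\E_v[P(A_v)]+\nu(X\setminus I).
\]
Also, $P'\ge(1-\kappa)P=\kappa rP$. It follows that
\begin{align*}
\E_v[P'(B_v)]&=P'(X\setminus I)-\E_v[P'(A_v)]\\
&\le\sigma-\kappa\,\nu(X\setminus I)-\kappa r\,\E_v[P(A_v)]\\
&\le\sigma-\kappa R\;\le\;(1-0.3\kappa)R.
\end{align*}
\end{enumerate}
So \eqref{eq:goal} holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topk}]
Fix a height function $h$, and let $I_t=\{x:h(x)\le t\}$ for $t\ge0$. Then $x\in B_v(I_t)$ exactly when $t<s_v(x)$, and $x\in A_v(I_t)$ exactly when $s_v(x)\le t<h(x)$. Integrating Lemma~\ref{lem:level} over $t$ gives
\[
\Loss(Q)\le(1-\kappa/4)\,\E_v\Big[\sum_xq_v(x)\big(h(x)-s_v(x)\big)\Big]\le(1-\kappa/4)\,\E_v[\Delta_v].
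\]
By Lemma~\ref{lem:heights}, the distortion is at most $3-\kappa/2\le3-k/(804n)$.
\end{proof}

For the upper bound in Theorem~\ref{thm:main}, take $k=\lfloor b/\log n\rfloor\ge\beta n/2$. There are at most $n^k\le2^b$ top-$k$ ballots, and the distortion is at most $3-\beta/1608$.

\section{A Deterministic Rule with Linear-Size Ballots}\label{sec:deterministic}

In this section, we prove Theorem~\ref{thm:linear}. Define cutoffs $0=k_0<k_1<\dots<k_m=n$ by
\[
k_j=\min\{n,\ \lfloor(1+\epsilon)k_{j-1}\rfloor+1\}.
\]
For each $j$, a voter reports the unordered set of her top $k_j$ candidates. Let $\gamma=(3-\sqrt5)/2$, so that
\[
\frac{1-\gamma}{\gamma}=\frac1{1-\gamma}=\frac{1+\sqrt5}{2}.
\]
The rule finds the smallest $j$ such that some candidate is among the top $k_j$ for at least a $\gamma$ fraction of the voters. It elects a candidate $w$ for which this fraction is largest.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
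\emph{Ballot length.} Let $n_i=k_i-k_{i-1}$. The number of messages is $n!/\prod_in_i!\le\prod_i(n/n_i)^{n_i}$. For $i<m$, we have $n_i>\epsilon k_{i-1}$, so $n_i\ge\epsilon\ell/2$ for every position $\ell$ in block $i$. The last block contributes $n_m\log(n/n_m)\le n$ bits. The total is at most
\[
n+\sum_{\ell=1}^n\log\frac{2n}{\epsilon\ell}\le n\log\frac{4e}{\epsilon}.
\]

\emph{Distortion.} Write $k=k_j$ and $k'=k_{j-1}$, so that $k-1\le(1+\epsilon)k'$. Let $T_v$ and $T'_v$ be the sets of $v$'s top $k$ and top $k'$ candidates. Fix a height function $h$ with $h(o)=0$. Capping all heights at $h(w)$ preserves $\Loss(w)$ and increases no $\Delta_v$, so we assume that $h(w)$ is the largest height. Let $\tau$ be the $k$-th smallest height, counted with multiplicity, and put $u=h(w)-\tau$.

Write $\|A\|$ for the fraction of voters in a set $A$, and let
\[
S=\{v:w\in T_v\},\qquad O=\{v:o\in T_v\},\qquad O'=\{v:o\in T'_v\}.
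\]
By the choice of $j$ and $w$, we have $\|S\|\ge\max\{\gamma,\|O\|\}$ and $\|O'\|<\gamma$. A voter in $S$ ranks at most $k-1$ candidates above $w$, so she has $s_v(w)\le\tau$ and $\Delta_v\ge u$. Hence
\begin{equation}\label{eq:detloss}
\Loss(w)\le\tau+(1-\gamma)u.
\end{equation}
We will show that
\begin{equation}\label{eq:detdelta}
\E_v[\Delta_v]\ge(1-\gamma-\epsilon)\tau+\gamma u.
\end{equation}
By Lemma~\ref{lem:heights}, these two inequalities bound the distortion by $1+2/(1-\gamma-\epsilon)\le2+\sqrt5+7\epsilon$.

If $k=1$, then $\tau=0$ and \eqref{eq:detdelta} is immediate. So assume that $k'\ge1$. Let $I'$ be a set of $k'$ candidates of smallest height, and let $\tau'$ be the largest height in $I'$. Put
\[
I=\{x:h(x)<\tau\},\qquad F=\{v:|T'_v\setminus I|\le\epsilon k'\}.
\]
We have $|I|\le k-1\le(1+\epsilon)k'$, and each candidate is in $T'_v$ for less than a $\gamma$ fraction of the voters. So $\|F\|(1-\epsilon)k'\le\gamma(1+\epsilon)k'$, which gives $\|F\|\le\gamma+\epsilon$.

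Every voter $v\notin F$ has the following three properties:
\begin{enumerate}
\item[(i)] $T'_v$ contains a candidate of height at least $\tau$;
\item[(ii)] $\Delta_v\ge\tau-\tau'$;
\item[(iii)] if $v\in S$, then $s_v(w)\le\tau'$.
\end{enumerate}
Property (i) holds by definition. The other two are clear if $\tau'=\tau$, so suppose that $\tau'<\tau$. Then $I'\subseteq I$ and $w\notin I'$. By (i), some member of $I'$ is outside $T'_v$, which gives (ii). If (iii) failed, all of $I'$ would be above $w$, and so $w\notin T'_v$. Then $T_v$ would contain the disjoint sets $I'$, $T'_v\setminus I$ and $\{w\}$. Their total size exceeds $(1+\epsilon)k'+1\ge k$, a contradiction.

Now let $A$ be either $O'$ or $O$, and put $D_A=(S\cap A)\cup(S\setminus O)$. We claim that every voter satisfies
\begin{equation}\label{eq:voter}
\Delta_v\ge(\tau-\tau')\ind{v\notin F}+\tau'\ind{v\notin A}+u\ind{v\in D_A}.
\end{equation}
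There are four cases.
\begin{enumerate}
\item If $v\in S\setminus O$, she ranks $w$ above $o$, so $\Delta_v\ge\tau+u$.
\item Any other voter outside $A$ ranks all of $T'_v$ above $o$. So $\Delta_v\ge\tau'$, and by (i), $\Delta_v\ge\tau$ if $v\notin F$.
\item If $v\in A\cap S$, then $\Delta_v\ge u$, and by (iii), $\Delta_v\ge u+\tau-\tau'$ if $v\notin F$.
\item If $v\in A\setminus S$, the claim follows from (ii).
\end{enumerate}

If $\|O\|\le\gamma$, averaging \eqref{eq:voter} with $A=O$ gives \eqref{eq:detdelta}, because $D_O=S$. Suppose instead that $\|O\|>\gamma$. Since $\|S\setminus O\|\ge\|O\setminus S\|\ge\|A\setminus S\|$, we have $\|D_A\|\ge\|A\|$. So for both choices of $A$,
\[
\E_v[\Delta_v]\ge(1-\gamma-\epsilon)(\tau-\tau')+(1-\|A\|)\tau'+\|A\|u.
\]
As $\|O'\|<\gamma<\|O\|$, a convex combination of these two inequalities replaces $\|A\|$ by $\gamma$. This again gives \eqref{eq:detdelta}.
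\end{proof}

A voter can fill in this ballot with $O(n/\epsilon)$ pairwise comparisons, by applying linear-time selection at the cutoffs in decreasing order. The comparisons do not depend on other voters' answers. This also answers a question of Ebadian, Halpern and Micha \cite{EHM}, in the form stated in \cite{FP}.

\section{Conclusions}\label{sec:conclusions}

With fixed one-round ballots, distortion $3$ is cheap for a randomized rule, but every constant improvement costs a constant fraction of the bits in a ranking. Optimal distortion, with or without randomization, costs all but $O(n)$ of them.

Three gaps remain. First, we do not know the exact deterministic distortion for $\omega(n)\le b\le\log n!-\omega(n)$, beyond the asymptotic bounds $1+2\sqrt2$ and $2+\sqrt5$. Second, with voter-specific encodings and many voters, the best improvement over $3$ lies between $\Omega(\beta)$ and $O(\sqrt\beta)$. Our proof of the linear bound discards voters, which needs a common encoding. Third, interaction cannot reduce the total communication for beating $3$ below $\Omega(n)$, but it may save the factor $\log n$. It would be interesting to know how many rounds this would take.

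\end{document}
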